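\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\hull{\operatorname{\bf Hull}}
\def\fC{{\mathfrak C}}
\def\ba{{\mathbf a}}
\def\bv{{\mathbf v}}
\def\bu{{\mathbf u}}
\def\bH{{\mathbf H}}
\def\sW{{\mathsf W}}
\def\sn{{\mathsf n}}
\def\cU{{\mathcal U}}

\begin{document}
\sloppy
\title{Four-Manifolds, Monopole Classes, and\\ Curvature Bounds Beyond the Convex Hull}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $M$ be a smooth compact connected oriented $4$-manifold with $b_+\geq 2$.
The Seiberg-Witten equations single out a finite set $\fC\subset H^2(M,\RR)$ of
{\em monopole classes}, each of which bounds the curvature of every metric on
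$M$ from below. LeBrun \cite{lebsurv,leb} has condensed this information into
two numbers. The first is
$$\beta^2(M)=\max\{\bv^2~|~\bv\in\hull(\fC)\},$$
where $\hull$ denotes the convex hull. The second is
$$\alpha^2(M)=\inf_{\bH}\ \max_{\ba\in\fC}\ (\ba^+)^2,$$
where $\bH$ runs over the maximal positive subspaces of the intersection form,
and $\ba^+$ is the orthogonal projection of $\ba$ to $\bH$. Both are set equal
to zero if $\fC$ is empty, and one always has $\beta^2\leq\alpha^2$.

The main theorem of \cite{leb} bounds two curvature integrals below in terms of
$\beta^2$, and shows that only K\"ahler-Einstein metrics attain these bounds.
LeBrun also showed that the inequalities survive when $\beta^2$ is replaced by
$\alpha^2$. Two questions were left open. Which metrics attain the new bounds?
And does the replacement ever gain anything? The two invariants agree on
K\"ahler surfaces and on every other example treated in \cite{leb}, and that
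paper ends by asking how far this coincidence extends.

We answer both questions. First, the whole theorem holds with the larger
invariant.

\begin{main}\label{A}
Let $M$ be a compact oriented $4$-manifold with $b_+\geq 2$. The scalar and
self-dual Weyl curvatures of any metric $g$ on $M$ satisfy
\begin{eqnarray}
\int_M s^2d\mu&\geq&32\pi^2\alpha^2(M),\label{one}\\
\int_M(s-\sqrt6|W_+|)^2d\mu&\geq&72\pi^2\alpha^2(M).\label{two}
\end{eqnarray}
If $M$ has a non-zero monopole class, then equality holds in \eqref{one} or in
\eqref{two} if and only if $g$ is a K\"ahler-Einstein metric with $s<0$.
\end{main}

The new part of this statement is its last sentence. Our second result shows
that Theorem \ref{A} is strictly stronger than the theorem of \cite{leb},
because the identity $\alpha^2=\beta^2$ is false in general.

\begin{main}\label{B}
There are compact spin symplectic $4$-manifolds $M$ with $b_+\geq2$, and with
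$\beta^2(M)$ arbitrarily large, such that
$$\alpha^2(M)\ \geq\ \frac{4+3\sqrt2}{8}\,\beta^2(M)\ >\ \beta^2(M).$$
\end{main}

Such an example requires an upper bound for $\beta^2$, and so some control over
all monopole classes, including any that no known invariant detects. Upper
bounds have previously come from nearly optimal metrics, but no such metrics can
exist when $\alpha^2>\beta^2$. We instead compute $\beta^2$ for every symplectic
manifold.

\begin{main}\label{C}
Let $M$ be a compact symplectic $4$-manifold with $b_+\geq2$, and let $X$ be its
minimal model. Then $\beta^2(M)=c_1^2(X)$.
\end{main}

This was known for complex surfaces of general type \cite{leb}. In the
symplectic case, the inequality $\beta^2(M)\geq c_1^2(X)$ is a standard
consequence of Taubes' work; see, for example, \cite{mzz}. The point here is the
reverse inequality, which also enters the proof of Theorem \ref{A}.

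The examples draw on two earlier ideas. Martelli \cite{mar} discovered that
removing certain Lagrangian tori from a product of surfaces can leave a highly
symmetric hyperbolic manifold; see also \cite{lm}. McMullen and Taubes
\cite{mt}, and then Smith \cite{smith}, used fiber sums with the rational
elliptic surface to put inequivalent symplectic forms on one manifold. The step
we add is the construction of a symplectic form which passes from one product
structure to another across a hypersurface. The images of its canonical class
under the symmetry group then span an indefinite subspace of $H^2$.

\section{Rudiments of Monopole Classes}

Throughout, $M$ is as in the first sentence of the introduction, and we identify
$H_2(M,\RR)$ with $H^2(M,\RR)$. A class $\ba$ is a {\em monopole class} if it is
the real first Chern class of a spin$^c$ structure for which the Seiberg-Witten
equations have a solution for every metric. The set $\fC$ is finite, and is
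preserved by $-1$ and by orientation-preserving diffeomorphisms. If $\omega$ is
a symplectic form inducing the given orientation, Taubes \cite{t1,t2} proved that
its canonical class $K$ belongs to $\fC$, and that $K\cdot[\omega]\geq0$.

For a maximal positive subspace $\bH$, let $q_\bH(\bv)$ be the square of the
projection of $\bv$ to $\bH$. This is a non-negative quadratic form, and
\begin{equation}\label{major}
q_\bH(\bv)\geq\bv^2,\quad\mbox{with equality iff }\bv\in\bH .
\end{equation}
A metric $g$ determines such a subspace, namely the space ${\mathcal H}^+_g$ of
self-dual harmonic forms.

An almost-K\"ahler structure $(g,\omega)$ has star-scalar curvature
$$s^*=s+|\nabla\omega|^2=2W_+(\omega,\omega)+\frac s3 .$$
It is called {\em saturated} if $s+s^*$ is a negative constant, $\omega$ lies
everywhere in the lowest eigenspace of $W_+$, and the other two eigenvalues of
$W_+$ coincide. We will use the following results of \cite{leb}.

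\begin{thm}[LeBrun]\label{known}
Let $g$ be a metric on $M$, let $\ba\in\fC$, and let $\ba^+$ be its projection
to ${\mathcal H}^+_g$.
\begin{enumerate}
\item[(i)] One has $\int s^2d\mu\geq32\pi^2(\ba^+)^2$. If $\ba^+\neq0$, equality
implies that $g$ is K\"ahler, with $s$ a negative constant.
\item[(ii)] One has $\int(s-\sqrt6|W_+|)^2d\mu\geq72\pi^2(\ba^+)^2$. If
$\ba^+\neq0$, equality implies that there is a saturated almost-K\"ahler
structure $(g,\omega)$ with $c_1(M,\omega)=\ba$, and with $[\omega]$ a negative
multiple of $\ba^+$.
\item[(iii)] If $\ba\neq0$, then $s<0$ somewhere.
\item[(iv)] For each smooth $f>0$, the equations $D_A\Phi=0$,
$-iF_A^+=f\sigma(\Phi)$ have a solution in a fixed spin$^c$ structure with first
Chern class $\ba$.
\item[(v)] $\alpha^2(M)=0$ if and only if $\beta^2(M)=0$.
\item[(vi)] Theorem \ref{A} holds with $\beta^2$ in place of $\alpha^2$.
\end{enumerate}
\end{thm}

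These are Propositions 3.2, 3.8 and 3.3, Lemmas 3.7 and 5.7, and Theorem A of
\cite{leb}, respectively.

\section{Monopoles and Symplectic Forms}

This section proves Theorem \ref{C}. We will show that $K\pm\bv$ is represented
by a positive current whenever $\bv\in\hull(\fC)$, and then intersect these two
currents.

We begin with an adjunction inequality; compare \cite{kron,moy}. The usual
reduction to surfaces of square zero uses the blow-up formula, which is not
available for arbitrary monopole classes, so we give a direct proof.

\begin{prop}\label{adj}
Let $\Sigma\subset M$ be a connected embedded oriented surface of genus $h$,
with $\Sigma^2=n>0$. Then $|\ba\cdot\Sigma|\leq\max(0,2h-2-n)$ for every
$\ba\in\fC$.
\end{prop}
\begin{proof}
Give $\Sigma$ a metric $g_\Sigma$ of area $2\pi n$, and let $\vartheta$ be a
connection form on a circle bundle $Y\to\Sigma$ such that $d\vartheta$ is the
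area form. Let $\Theta(x)$ be positive on $(0,1)$, equal to $2x$ near $0$, and
equal to $2(1-x)$ near $1$. Then
$$xg_\Sigma+\Theta^{-1}dx^2+\Theta\,\vartheta^2,\qquad\psi=d(x\vartheta)$$
are a K\"ahler metric and its K\"ahler form on a tubular neighborhood
$U=\{0<x\leq1\}$ of $\Sigma=\{x=1\}$. The end of $U$ is a Riemannian cone, with
radial coordinate $r=\sqrt{2x}$. Truncate it at $r=\varepsilon$, and glue in the
rest of $M$, carrying $\varepsilon^2$ times a fixed metric. Extend $f=r^{-2}$
over this piece as $\varepsilon^{-2}$ times a fixed positive function. Then
$|s|\leq Cf$; here and below, $C$ is independent of $\varepsilon$.

Let $(\Phi,A)$ be given by Theorem \ref{known}(iv), and write $F=F_A$. Since
$$0=2\Delta|\Phi|^2+4|\nabla_A\Phi|^2+s|\Phi|^2+f|\Phi|^4,$$
the maximum principle gives $|\Phi|\leq C$, and hence $|F^+|\leq Cf$. Set
$${\mathcal E}(t)=\int_{r\geq e^{-t}}|F|^2d\mu,\qquad T=\log(1/\varepsilon).$$
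The identity $\int_M|F|^2=2\int_M|F^+|^2-4\pi^2\ba^2$ shows that
${\mathcal E}(T)\leq C(1+T)$. Because $n\neq0$, we can write $iF=\xi+db$ on $U$,
with $\xi$ a fixed compactly supported form. On the slice $r=e^{-t}$ we have
$$\Big|\int_Yb\wedge db\Big|\leq C\|db\|^2_{L^2(Y)}\leq C{\mathcal E}'(t),$$
where $Y$ carries a fixed metric. Stokes' theorem therefore gives
${\mathcal E}\leq C(1+t)+C{\mathcal E}'$ on the conical region. Integrating this
inequality, we obtain
$${\mathcal E}(t)\leq C'(1+t)+e^{(t-T)/C}{\mathcal E}(T).$$
The usual compactness argument now applies. After gauge transformations, a
subsequence converges on compact sets, as $\varepsilon\to0$, to a solution on
$U$ with $|\Phi|\leq C$ and ${\mathcal E}(t)\leq C'(1+t)$.

Let $\kappa$ be a standard cut-off function which vanishes for $r\leq\delta$ and
equals $1$ for $r\geq2\delta$. The forms $d(\kappa x\vartheta)$ are uniformly
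bounded and dual to $2\pi[\Sigma]$. Letting $\delta\to0$, we find that
\begin{equation}\label{degree}
\int_UiF\wedge\psi=4\pi^2\,\ba\cdot\Sigma .
\end{equation}
The analogous formula holds for the canonical bundle $K_U$, whose curvature is
$O(r^{-2})$, and whose degree on $\Sigma$ is $2h-2-n$.

We finish with Witten's argument \cite{wit}. Write $\Phi=(\phi_0,\phi_2)$ as a
section of $E\oplus(E\otimes K_U^{-1})$, where $2c_1(E)=\ba+c_1(K_U)$. Applying
$\bar\partial$ to the equation $\bar\partial\phi_0+\bar\partial^*\phi_2=0$ gives
$cf|\phi_0|^2\phi_2+\bar\partial\bar\partial^*\phi_2=0$ for a constant $c>0$.
Pairing with $\kappa^2\phi_2$ yields
$$\int\kappa^2\left(cf|\phi_0|^2|\phi_2|^2+
{\textstyle\frac12}|\bar\partial^*\phi_2|^2\right)
\leq C\int|d\kappa|^2|\phi_2|^2=O(\delta^2).$$
Hence $E$ is holomorphic, $\phi_0$ and $\bar\phi_2$ are holomorphic, and one of
them vanishes identically. If both do, then $\ba\cdot\Sigma=0$ by
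\eqref{degree}. Otherwise, after replacing $\ba$ by $-\ba$ if necessary, we have
$\phi_0\not\equiv0$ and $\phi_2\equiv0$. The curvature equation and
\eqref{degree} then give $\ba\cdot\Sigma<0$. For $\lambda>0$,
$$i\partial\bar\partial\log(|\phi_0|^2+\lambda)\geq
-\frac{|\phi_0|^2}{|\phi_0|^2+\lambda}\,iF_E .$$
Integrate this against $\kappa\psi$. The left side contributes $O(\delta^2)$,
since $\phi_0$ is bounded. Letting first $\delta$ and then $\lambda$ tend to
zero, we get $\int iF_E\wedge\psi\geq0$. Thus $\ba\cdot\Sigma+2h-2-n\geq0$.
\end{proof}

Now let $\omega$ be a symplectic form on $M$, let $J$ be a compatible
almost-complex structure, and let $g$ be the associated metric. We regard a
complex tangent line $L$ as a unit bivector, or as a $2$-form. A {\em $J$-cycle}
will mean a finite positive measure $m$ on the bundle of complex tangent lines
such that the current $\varphi\mapsto\int\varphi(L)\,dm$ is closed. It has a
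homology class $[m]$.

\begin{lem}\label{rep}
If $\bv\in\hull(\fC)$, then $K+\bv$ and $K-\bv$ are classes of $J$-cycles.
\end{lem}
\begin{proof}
Let $\omega'$ be a symplectic form taming $J$. Its canonical class is $K$. If
$[\omega']$ is rational, a large multiple is represented by a connected
symplectic surface \cite{don}, for which $2h-2-n=K\cdot\Sigma\geq0$. Proposition
\ref{adj} then gives $(K\pm\bv)\cdot[\omega']\geq0$, and by continuity this holds
for all taming $\omega'$. But the classes of $J$-cycles form the closed cone
dual to the cone of taming classes, by Sullivan's duality theorem \cite{sul}.
\end{proof}

The next two lemmas are almost-complex versions of familiar facts about positive
currents on K\"ahler surfaces, the second being a form of Siu's decomposition.
Closely related positivity arguments appear in the recent solution of the
tamed-to-compatible problem \cite{oai}. We claim no novelty for these lemmas,
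and include proofs for completeness.

Let $\mu_m$ be the projection of a $J$-cycle $m$ to $M$. For any vector field
$V$, Wirtinger's inequality implies that
$(d\iota_V\omega)(L)=\operatorname{div}_LV$. Thus $m$ is a stationary varifold,
and the monotonicity formula \cite{sim} applies. It shows that
$\mu_m(B_r(x))\leq Cr^2$, that the density
$\theta_m(x)=\lim_{r\to0}\mu_m(B_r(x))/\pi r^2$ exists everywhere, and that
$$\delta_r(x)=r^{-4}\int_{y\in B_r(x)}\big|(\exp_y^{-1}x)^{\perp}\big|^2\,dm(y,L')$$
is uniformly bounded and tends to zero pointwise as $r\to0$. Here $\perp$
denotes the component normal to $L'$. We write $\ell$ for the distance between
nearby points $x$ and $y$, and ${\mathcal P}$ for parallel transport from $x$ to
$y$.

\begin{lem}\label{heat}
Any two $J$-cycles satisfy $[m]\cdot[m']\geq-C\int\theta_{m'}\,d\mu_m$.
Moreover,
\begin{equation}\label{tilt}
r^{-4}\iint_{\ell<r}|{\mathcal P}L-L'|^2\,dm(x,L)\,dm(y,L')
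\end{equation}
remains bounded as $r\to0$.
\end{lem}
\begin{proof}
View $m$ as the closed distributional $2$-form $\int\star L\,dm$. Applying the
heat operator $e^{-t\Delta}$ gives a smooth closed form in the same class, which
we integrate against $m'$. For $\ell$ less than a small fixed $\ell_0$, the heat
kernel on $2$-forms is \cite{bgv}
$$(4\pi t)^{-2}e^{-\ell^2/4t}\left({\mathcal P}+O(\ell^2+t)\right)+O(t),$$
and elsewhere it is $O(t)$. The self-dual part of a complex line is $\omega/2$,
so
$$\langle\star{\mathcal P}L,L'\rangle
={\textstyle\frac12}|{\mathcal P}L-L'|^2
-{\textstyle\frac14}|{\mathcal P}\omega-\omega|^2
={\textstyle\frac12}|{\mathcal P}L-L'|^2+O(\ell^2).$$
Hence
$$[m]\cdot[m']=\iint_{\ell<\ell_0}\frac{e^{-\ell^2/4t}}{2(4\pi t)^2}
|{\mathcal P}L-L'|^2dm\,dm'
+O\Big(t+\iint\frac{e^{-\ell^2/8t}}{t}d\mu_m\,d\mu_{m'}\Big).$$
The last integral is bounded, and tends to $8\pi\int\theta_{m'}d\mu_m$ by
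dominated convergence. This proves the first claim. Taking $m'=m$ and $t=r^2$
proves the second.
\end{proof}

\begin{lem}\label{siu}
Every $J$-cycle can be written as $m_0+\sum c_kC_k$, where the $C_k$ are at most
countably many distinct irreducible compact $J$-holomorphic curves, $c_k>0$, and
$m_0$ is a $J$-cycle with $[m_0]\cdot[m']\geq0$ for every $J$-cycle $m'$.
\end{lem}
\begin{proof}
Write $\theta=\theta_m$. Choose a smooth $\zeta\geq0$ on $[0,\infty)$, supported
in $[0,1)$, with $\pi\int\zeta=1$, and set
$$\theta_r(x)=r^{-2}\int\zeta(\ell^2/r^2)\,d\mu_m(y).$$
These functions are smooth and uniformly bounded, and $\theta_r\to\theta$
pointwise. Let $v$ be a unit vector in a complex line $L$ at $x$, and put
$V(y)={\mathcal P}v$. Differentiating $\ell^2$ in $x$ along $v$ gives minus its
derivative in $y$ along $V$, so
$$\partial_v\theta_r=-r^{-2}\int V\cdot\nabla_y\zeta\;dm(y,L').$$
Since $|\nabla V|\leq C\ell$, stationarity applied to $\zeta V$ shows that the
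component of $V$ tangent to $L'$ contributes $O(r)$. The normal component has
length at most $C|{\mathcal P}L-L'|$. Therefore
$$|\partial_v\theta_r|\leq Cr+Cr^{-4}\int_{B_r(x)}|{\mathcal P}L-L'|\,
\big|(\exp_y^{-1}x)^\perp\big|\,dm(y,L').$$
The Cauchy-Schwarz inequality and the bound on \eqref{tilt} now give
$$\int\big|d\theta_r|_L\big|\,dm\leq Cr+C\Big(\int\delta_r\,d\mu_m\Big)^{1/2}
\longrightarrow0 .$$
Integrating by parts, we conclude that $f(\theta)m$ is closed for every smooth
$f$, and hence for every bounded Borel function $f$.

In particular, the restrictions of $m$ to $\{\theta=0\}$ and $\{\theta>0\}$ are
$J$-cycles. Call the first one $m_0$. The second is rectifiable, with
multiplicity $\theta$, by Allard's theorem \cite{all,sim}. For $\varepsilon>0$
and any Borel set $I\subset[\varepsilon,\infty)$, the cycle
$\theta^{-1}1_I(\theta)\,m$ is thus rectifiable of multiplicity one. A closed
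integral current whose tangent planes are positively oriented complex lines is a
finite sum of $J$-holomorphic curves \cite{rt}. Varying $I$ shows that $\theta$
is almost everywhere constant on each of these curves. This gives the
decomposition.

Finally, $\{\theta_{m'}>0\}$ has $\sigma$-finite $2$-dimensional Hausdorff
measure. Since $\mu_{m_0}$ is concentrated on points of density zero, it gives
such a set no mass \cite[\S3]{sim}. Lemma \ref{heat} therefore shows that
$[m_0]\cdot[m']\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Since $b_+\geq2$, the classes $E_1,\ldots,E_k$ of the symplectic $(-1)$-spheres
are finite in number and mutually orthogonal \cite{mcd}, and $K=K_X+\sum E_i$.
Reflection in each $E_i$ is induced by an orientation-preserving
diffeomorphism. Thus $K_X\pm\sum E_i\in\fC$, and $\beta^2(M)\geq K_X^2$.

For the converse, take $J$ generic. Each $E_i$ is then represented by a
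$J$-holomorphic sphere, and every other irreducible $J$-holomorphic curve has
non-negative square \cite{ms}. Distinct irreducible curves meet non-negatively.
By Lemma \ref{siu}, the class of any $J$-cycle therefore has the form
$\bu=\bu_0+\sum c_iE_i$, where $\bu_0\cdot E_i\geq0$, and where
$\bu_0\cdot\bu_0'\geq0$ for any two such classes. (The series involved converge
absolutely, since the class of a curve is bounded by its area.) Let $\bar\bu$
denote the projection of $\bu$ orthogonal to the $E_i$. Then
$$\bar\bu\cdot\bar\bu'=\bu_0\cdot\bu_0'+\sum_i(\bu_0\cdot E_i)(\bu_0'\cdot E_i)\geq0 .$$
For $\bv\in\hull(\fC)$, Lemma \ref{rep} allows us to take $\bu=K+\bv$ and
$\bu'=K-\bv$. Hence $\bv^2\leq\bar\bv^2\leq K_X^2$.
\end{proof}

\section{The Boundary Case}

The proof of Theorem \ref{A} rests on the following property of subspaces that
realize $\alpha^2$.

\begin{lem}\label{balance}
Suppose that $\max_{\ba\in\fC}q_\bH(\ba)=\alpha^2(M)$, and let
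${\mathfrak A}\subset\fC$ be the set where this maximum is attained. Write
$\ba=\ba^++\ba^-$ according to $\bH\oplus\bH^\perp$. Then there are weights
$t_\ba\geq0$ with sum $1$ such that
\begin{equation}\label{bal}
\sum_{\ba\in\mathfrak A}t_\ba\,\ba^+\otimes\ba^-=0 .
\end{equation}
If $t_\ba>0$, then $\ba^+\cdot E=0$ for every embedded sphere $E$ of square
$-1$.
\end{lem}
\begin{proof}
If $\bH'$ is the graph of a small linear map $T:\bH\to\bH^\perp$, then
$$q_{\bH'}(\ba)=q_\bH(\ba)+2\,\ba^-\cdot T\ba^++O(|T|^2).$$
Were $0$ outside the convex hull of the tensors $\ba^+\otimes\ba^-$, some $T$
would decrease all these numbers for $\ba\in\mathfrak A$, contradicting the
definition of $\alpha^2$. This proves \eqref{bal}.

The reflection $R\bv=\bv+2(\bv\cdot E)E$ preserves $\fC$, so $\bH'=R\bH$ also
realizes $\alpha^2$. By \eqref{bal} and \eqref{major},
$$\alpha^2\geq\sum t_\ba q_{\bH'}(\ba)
=\sum t_\ba\left[q_{\bH'}(\ba^+)+q_{\bH'}(\ba^-)\right]
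\geq\sum t_\ba(\ba^+)^2=\alpha^2 .$$
Hence $\ba^+\in R\bH$ whenever $t_\ba>0$. Then
$R\ba^+-\ba^+=2(\ba^+\cdot E)E$ lies in the positive subspace $\bH$, and so must
vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The inequalities follow from Theorem \ref{known}(i) and (ii). Now assume that
$M$ has a non-zero monopole class. If $g$ is K\"ahler-Einstein with $s<0$, it
attains the bounds with $\beta^2$, by (vi). This forces $\alpha^2=\beta^2$, and
so $g$ gives equality in \eqref{one} and \eqref{two}.

Conversely, suppose that equality holds in one of the two estimates. Then
$\alpha^2>0$ by (iii), and $\bH={\mathcal H}^+_g$ realizes $\alpha^2$. In the
case of \eqref{one}, $g$ is K\"ahler with $s<0$, so that
$s-\sqrt6|W_+|=\frac32s$, and equality holds in \eqref{two} as well. We may thus
assume equality in \eqref{two}. By (ii), each $\ba\in\mathfrak A$ gives a
saturated almost-K\"ahler structure $(g,\omega_\ba)$.

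Suppose first that $W_+\not\equiv0$. Where $W_+\neq0$, its lowest eigenspace is
a line, so the forms $\omega_\ba$ agree up to sign on some open set. As they are
harmonic, they agree up to sign everywhere, by unique continuation. Since
$\ba=c_1(M,\omega_\ba)$, it follows that ${\mathfrak A}$ is a single pair
$\{\pm\ba\}$. Equation \eqref{bal} now says that $\ba^-=0$. Thus
$\beta^2\geq\ba^2=\alpha^2$, and $g$ is K\"ahler-Einstein with $s<0$ by (vi).

It remains to exclude the case $W_+\equiv0$. Choose $\ba$ with $t_\ba>0$, and
set $\omega=\omega_\ba$. By Lemma \ref{balance}, no $(-1)$-sphere is
$\omega$-symplectic, so Theorem \ref{C} gives $\beta^2=(2\chi+3\tau)(M)$. On the
other hand, $s^*=s/3$, so $s<0$ and $|\nabla\omega|^2=-\frac23s>0$ everywhere.
Following Armstrong \cite{arm}, we observe that $\nabla\omega$ is then a
nowhere-zero section of a bundle isomorphic to
$\Lambda^{1,0}\otimes\Lambda^{2,0}$, whose Euler number is
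$c_2+2c_1^2=5\chi+6\tau$. This number therefore vanishes. But $W_+=0$ implies
that $\tau\leq0$, and hence
$$\beta^2=2\chi+3\tau={\textstyle\frac35}\tau\leq0 .$$
By (v), this contradicts $\alpha^2>0$.
\end{proof}

\section{Pentagons and Symplectic Forms}

We now construct the manifolds of Theorem \ref{B}. Consider the polytope
$$P=\Big\{x\in\RR^5~\Big|~\sum x_a=0,\ \ x_a+x_b\leq1\ (a\neq b),\ \
x_c\geq-{\textstyle\frac{19}{10}}\Big\}.$$
It is the polar of the hypersimplex, with its five non-simple vertices cut off.
It has ten facets $F_f$ indexed by the edges $f$ of the complete graph on five
symbols, and five disjoint cubical facets $F_c$ indexed by the symbols. The
facets $F_f$ and $F_{f'}$ meet iff $f$ and $f'$ share a vertex, while $F_f$
meets $F_c$ iff $c\notin f$. Facets which meet pairwise have a common point. The
symmetric group $S_5$ acts on $P$, and odd permutations reverse orientation.

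Let $\sW$ be the group generated by ten involutions $r_f$, where $r_f$ and
$r_{f'}$ commute when $f$ and $f'$ share a vertex. Let
$\varsigma_f:\sW\to\{\pm1\}$ be the character which is $-1$ on $r_f$ and $1$ on
the other generators. For a normal subgroup $\Gamma$ of finite index, contained
in $[\sW,\sW]$, the reflection construction \cite{dav} gives
$$N_\Gamma=(\sW/\Gamma\times P)/\!\sim,\qquad(w,x)\sim(wr_f,x)\ \mbox{ for }x\in F_f .$$
This is a compact orientable $4$-manifold tiled by copies of $P$, and its
boundary consists of $3$-tori. Each $N_\Gamma$ covers
$$N_0=N_{[\sW,\sW]}=\{(x,y)\in P\times\RR^{10}~|~y_{ab}^2=1-x_a-x_b\},$$
and so inherits a smooth structure. We will identify manifolds that have
combinatorially equivalent tilings. This is harmless: a tile-preserving PL
homeomorphism is unique up to isotopy, and in dimensions at most four it is
isotopic to a diffeomorphism.

The complement of a $5$-cycle $I$ in the complete graph is another $5$-cycle
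$I'$, and each edge $f\in I$ is disjoint from exactly one edge $f'\in I'$.
Comparing incidences shows that $P$ is combinatorially a product of two
pentagons, with sides labeled by $I$ and $I'$, in which the five disjoint square
faces $f\times f'$ have been truncated. Reflections turn each pentagon into a
surface of genus five, tiled by $32$ pentagons. Thus {\em $N_0$ is the
complement of a neighborhood of disjoint product tori in a product of two such
surfaces}, and it has one such description for each pair $\{I,I'\}$; compare
\cite{mar}. In particular, $N_0$ is spin, and each tile contributes $1/16$ to
the Euler characteristic.

Call the five symbols $\mathsf p,\mathsf q,1,2,3$. With $l$ taken modulo $3$,
name the edges
$$e=\{\mathsf p,\mathsf q\},\quad e_l=\{l+1,l+2\},\quad
p_l=\{\mathsf p,l+1\},\quad q_l=\{\mathsf q,l+2\},$$
and abbreviate $\varsigma_{e_l}$ as $\varsigma_l$. We will use the complementary
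cycles
$$I_l=(e,q_l,e_{l+1},e_{l+2},p_l),\qquad I_l'=(e_l,p_{l+1},p_{l+2},q_{l+1},q_{l+2}),$$
and the corresponding inclusions $N_0\subset\Sigma_l\times\Sigma_l'$. The
truncated squares are
\begin{equation}\label{squares}
e\times e_l;\qquad q_l\times p_{l+2},\quad p_l\times q_{l+1};\qquad
e_{l+1}\times q_{l+2},\quad e_{l+2}\times p_{l+1}.
\end{equation}

The facet $F_e$ is a cube $0\leq\theta_l\leq1$, with opposite faces $p_l$ and
$q_l$, whose three edges $p_{l+1}\cap q_{l+2}$ have been truncated. We call the
components of its preimage {\em walls}. Each wall of $N_0$ is a copy of
$$Y=T^3-\nu(C_1\cup C_2\cup C_3),\qquad T^3=(\RR/4\ZZ)^3,$$
where $\nu$ denotes a thin tubular neighborhood, and $C_l$ consists of the four
circles on which $\theta_{l+1}\in\{0,2\}$ and $\theta_{l+2}\in\{1,3\}$. There
are eight walls, indexed by $(\varsigma_1,\varsigma_2,\varsigma_3)$. They cut
$N_0$ into the two halves $\varsigma_e=\pm1$. We let $\rho$ denote a coordinate
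transverse to the walls, with the same sign as $\varsigma_e$.

Let $D$ be the dihedral group of order $8$, generated by involutions $r$ and
$r'$. For disjoint edges $f$ and $f'$, define $h_{ff'}:\sW\to D$ by
$r_f\mapsto r$ and $r_{f'}\mapsto r'$, with the other generators sent to $1$.
Put $h_l=h_{ee_l}$, and let $N_1$ be the cover defined by
$[\sW,\sW]\cap\ker h_1\cap\ker h_2$. Its walls cut it into {\em slabs}, each of
which is a copy of one half of $N_0$. We say that a slab has {\em type $1$} if
$\varsigma_e=1$ there, and {\em type $2$} if $\varsigma_e=-1$.

The Cayley graph of $D$ is an octagon, and $h_l$ assigns one of its vertices to
each tile. For $l=1,2$, number its edges cyclically by $j\in\ZZ/8$, so that the
$r'$-edges are even, and the slabs of type $l$ lie over the edges $0$ and $4$.
Set $\eta_l=1$ on the tiles over the edges $-1,0,1$, and $\eta_l=-1$ on those
over the edges $3,4,5$. Also set $\eta_3=\varsigma_3$. All three signs are
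constant along each wall, and they have the following property:
\begin{quote}
On a slab of type $l$, the sign $\eta_l$ is constant, while for $m\neq l$ the
sign $\eta_m$ is opposite on any two walls that differ only in $\varsigma_m$.
\end{quote}
On each wall we now define
$$\epsilon_m=\eta_m\varsigma_{m+1}\varsigma_{m+2},\qquad
\phi=\epsilon_1d\theta_1+\epsilon_2d\theta_2+\epsilon_3d\theta_3,$$
and we orient the wall by
$\varsigma_1\varsigma_2\varsigma_3\,d\theta_1\wedge d\theta_2\wedge d\theta_3$.

\begin{lem}\label{collar}
Let $\phi$ and $\sigma$ be closed forms of degrees $1$ and $2$ on a compact
oriented $3$-manifold $Z$. Let $\lambda$ be a $1$-form, and assume that
$\phi\wedge\sigma>0$ and $\phi\wedge(\sigma+d\lambda)>0$. If $b:\RR\to[0,1]$ has
sufficiently small derivative, then
$d\rho\wedge\phi+\sigma+d(b(\rho)\lambda)$ is symplectic on $\RR\times Z$.
\end{lem}
\begin{proof}
Its square is $2\,d\rho\wedge(\phi+b'\lambda)\wedge(\sigma+b\,d\lambda)$.
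\end{proof}

\begin{prop}\label{form}
The manifold $N_1$ carries a symplectic form for which each boundary component
is fibered by Lagrangian tori that are non-zero in real homology. On a slab of
type $l$, away from collars of the walls, it is a small perturbation of a
product form on $\Sigma_l\times\Sigma_l'$.
\end{prop}
\begin{proof}
We first treat a slab of type $1$; type $2$ is handled by cyclically permuting
the indices. All cut-offs on $T^3$ will be performed within distance $1/4$ of
the circles $C_m$.

Let $S$ be the relevant half of $\Sigma_1$. It is a torus with four holes, whose
boundary circles are indexed by $(\varsigma_2,\varsigma_3)$ and parameterized by
$\theta_1$. The surface $\Sigma_1'$ consists of two copies, indexed by
$\varsigma_1$, of the $(\theta_2,\theta_3)$-torus with four holes, joined by
four cylinders. By \eqref{squares}, the slab is obtained from $S\times\Sigma_1'$
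by removing neighborhoods of the following disjoint surfaces:
\begin{enumerate}
\item[(a)] the products of $\partial S$ with the cores of the cylinders;
\item[(b)] for $m=2,3$, annuli of the form (arc)$\times$($\theta_m$-circle),
where the arc joins two circles of $\partial S$ differing only in $\varsigma_m$;
\item[(c)] product tori in the interior.
\end{enumerate}
Choose area forms which equal $\epsilon_1d\rho\wedge d\theta_1$ near
$\partial S$, and $\sigma_0=\eta_1\varsigma_1d\theta_2\wedge d\theta_3$ on the
two holed tori of $\Sigma_1'$. These prescriptions are compatible with
orientations of $S$ and $\Sigma_1'$, because $\eta_1$ is constant. Take the
product form, and remove neighborhoods of (a) and (c) whose boundaries are
fibered by product tori. These tori are Lagrangian. At this stage, each wall is
$T^3-\nu C_1$, and the annuli (b) meet it along $C_2\cup C_3$.

We next make the annuli symplectic. Fix $m\in\{2,3\}$ and one of the holed tori
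in $\Sigma_1'$. Let $\psi_m$ be a closed $1$-form supported in its interior, and
equal to $d\theta_m$ away from the holes. The sign $\epsilon_m$ is opposite at
the two ends of each arc of type $m$. There is consequently a function $u_m$ on
$S$ which is strictly monotone along these arcs, with non-zero derivative, and
satisfies $du_m=\epsilon_md\rho$ near $\partial S$. Add to our form the four
terms $\delta\,d(\kappa u_m\psi_m)$, where $\delta>0$ is small, and $\kappa$ is
a cut-off which vanishes on the neighborhoods of (c) and equals $1$ near (b) and
the walls. The annuli are now symplectic. Near a wall, the form is
$$d\rho\wedge\phi_0+\sigma_0,\qquad
\phi_0=\epsilon_1d\theta_1+\delta(\epsilon_2\psi_2+\epsilon_3\psi_3).$$

Attach to this wall a collar carrying $d\rho\wedge\phi_\rho+\sigma_0$, where
$\phi_\rho$ moves along the line segment from $\phi_0$ to $\phi$. This form is
symplectic, since $\phi_\rho\wedge\sigma_0$ is always the volume form chosen
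above. Near a circle of $C_2\cup C_3$, use coordinates $(x,y,z)$, where $x$ and
$y$ are the two $\theta$-coordinates transverse to the circle, centered on it,
and $dz=\phi$. Then $\sigma_0=\pm dx\wedge dy+dz\wedge dv$ for a linear function
$v(x,y)$. Cut $v$ off away from the circles, and put
$\sigma=\sigma_0+d(v\phi)$. Then $\phi\wedge\sigma=\phi\wedge\sigma_0$, so Lemma
\ref{collar} provides a second collar, ending in $d\rho\wedge\phi+\sigma$.

The annuli remain symplectic across both collars, and the tori parallel to
$\partial\nu C_1$ remain Lagrangian. Near the new ends of the annuli, the form
is $d\rho\wedge dz\pm dx\wedge dy$. The symplectic neighborhood theorem extends
this splitting along each annulus. Removing thin split neighborhoods, we obtain
a symplectic form on the slab, for which the part of the boundary outside the
walls is fibered by Lagrangian tori.

Near each wall $Y$, this form is $d\rho\wedge\phi+\sigma$, where
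$\phi\wedge\sigma>0$, and $\sigma$ restricts to zero on $\partial Y$. Moreover,
{\em $\sigma$ is exact}, since $\sigma_0$ is pulled back from a surface with
boundary. The slab on the other side of the wall yields the same $\phi$, and a
form $\sigma'$ with the same three properties. The tubes removed on the two
sides may have different radii, but we can match them by radial maps in $(x,y)$
which preserve $z$, and hence $\phi$. Now write $\sigma'-\sigma=d\lambda$, and
join the two slabs by Lemma \ref{collar}. The tori $\{\rho\}\times\partial Y$
are Lagrangian in this last collar as well. This gives the required form.

The fundamental group of each Lagrangian fiber has finite index in a conjugate
of a subgroup $D_\infty\times D_\infty$ generated by four of the $r_f$. Killing
the other six generators retracts $\sW$ onto that subgroup, and maps
$[\sW,\sW]$ to $\ZZ^2$. The resulting map $N_1\to T^2$ has non-zero degree on
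the fiber, which is therefore non-zero in real homology.
\end{proof}

From now on, let $\Gamma\subset\sW$ be any subgroup of finite index which is
normal in $\sW\rtimes S_5$ and is contained in the kernel of every $h_{ff'}$.
Put $N=N_\Gamma$ and $\sn=[\sW:\Gamma]/8$. Since $\sW$ is infinite and
residually finite, $\sn$ can be made arbitrarily large. Let $\omega$ be the
pull-back to $N$ of the form just constructed, and orient $N$ by $\omega^2$. Let
${\mathcal G}$ be the finite group of orientation-preserving elements of
$(\sW/\Gamma)\rtimes S_5$.

Let $Q$ be the complement of a neighborhood of a regular fiber in the rational
elliptic surface $E(1)$. It is simply connected and spin, and every
orientation-preserving diffeomorphism of $\partial Q=T^3$ extends over $Q$
\cite{mat}, \cite[\S8.3]{gs}.

\begin{prop}\label{closed}
Let $M$ be obtained by gluing a copy of $Q$ to each boundary component of $N$.
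Then $M$ is spin and symplectic, with $c_1^2(M)=\sn$. Its canonical class $K$
restricts to that of $\omega$ on $N$, and comes from a class $k\in H_2(N,\RR)$.
Each element of $\mathcal G$ extends to a diffeomorphism of $M$.
\end{prop}
\begin{proof}
Write each boundary component as $T^2\times S^1$, with Lagrangian fibers $T^2$.
Since these are homologically non-trivial, there is a closed $2$-form on $N$
which is translation-invariant on each boundary component and non-zero on its
fibers. Add a small multiple of it to $\omega$, and perturb further to make the
class rational. The fibers are now symplectic. Lemma \ref{collar}, with $\phi$
pulled back from $S^1$, lets us attach collars after which the form is
translation-invariant on the boundary. Being rational, it then has closed
characteristics, so we can fill in each component with a product
$T^2\times D^2$. Now take the symplectic sum \cite{gom} with a copy of $E(1)$
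along each torus $T^2\times\{0\}$. The result is $M$, whatever the gluing maps,
by the extension property of $Q$. The same property shows that the elements of
$\mathcal G$ extend.

The canonical class of $E(1)$ is minus the fiber, so $K$ vanishes on each copy
of $Q$, and thus comes from $H^2(N,\partial N)=H_2(N)$. Each copy of $Q$
contributes zero to $2\chi+3\tau$. We have $\tau(N)=0$, because reflections
reverse orientation, and $\chi(N)=8\sn/16$. Hence $c_1^2(M)=\sn$.

Finally, the unique spin structure of $Q$ restricts to an
$SL(3,\ZZ)$-invariant spin structure on $T^3$, which must be the Lie one. The
fundamental group $\ZZ^3$ of a boundary component of $N_0$ is generated by three
elements $(r_fr_{f'})^2$, up to conjugacy, and $\Gamma$ meets it inside
$2\ZZ^3$. The spin structure pulled back from $N_0$ therefore also restricts to
the Lie structure on $\partial N$. Thus $M$ is spin.
\end{proof}

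\section{Monopoles and Symmetry}

It remains to locate $k$ in $H_2(N,\RR)$, and to study its orbit under
$\mathcal G$.

Fix $l\in\{1,2\}$, and orient $\Sigma_l$ and $\Sigma_l'$ by the area forms used
on the slabs of type $l$ with $\eta_l=1$. Consider the surfaces
$\Sigma_l\times\{y\}$ and $\{x\}\times\Sigma_l'$ in $N_0$, where $x$ and $y$ run
over the centers of the pentagons, and take their preimages in $N$. Each tile
contains one pentagon of each family, and these two pentagons meet once,
positively. The first family does not cross $F_{e_l}$, so each of its components
lies over an odd edge of the octagon determined by $h_l$. Similarly, each
component of the second family lies over an even edge. Let $A_j\in H_2(N,\RR)$
be the sum of the components over the edge $j$. There are $\sn$ tiles over each
vertex of the octagon, so
\begin{equation}\label{gram}
A_j\cdot A_{j\pm1}=\sn,\qquad\mbox{and all other products }A_i\cdot A_j\mbox{ vanish.}
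\end{equation}

\begin{lem}\label{values}
For $j=0,\ldots,7$, the numbers $K\cdot A_j$ are
$$\frac\sn4\,(2,1,0,-1,-2,-1,0,1).$$
\end{lem}
\begin{proof}
Our surfaces are either disjoint from the walls, or cross them in
$\theta_l$-circles at distance at least $1/2$ from the $C_m$. Along the products
of these circles with the collars, $\omega$ is $C^0$-close to a form invariant
under translation in $\theta_l$. We may thus use translation-invariant
trivializations of the canonical bundle on the circles, and compute
$K\cdot A_j$ as a sum of relative Chern numbers, one from each slab. On each
slab we may use the product form.

In a slab of type $l$, the pieces of our surfaces are factors of the product,
and their symplectic orientation is $\eta_l$ times the given one. Each piece
contributes $-\eta_l$ times its Euler characteristic. This amounts to $\eta_l/4$
per tile.

Now consider a slab of the other type $m$, identified with a half of $N_0$. The
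involution $r_{p_l}r_{p_3}$ preserves the orientations of both $\Sigma_m$ and
$\Sigma_m'$, since $p_l,p_3\in I_m'$. It acts linearly on the walls, so it also
preserves our trivializations up to homotopy. However, $p_l\in I_l$ and
$p_3\in I_l'$, so it carries the part of $A_j$ in this slab to itself with the
opposite orientation. This slab therefore contributes zero.

The tiles of type $l$ are those over the edges $0$ and $4$, where $\eta_l$ is
$1$ and $-1$, respectively. Counting tiles gives the result.
\end{proof}

Let $\cU_l\subset H_2(N,\RR)$ be the span of the classes $A_j-A_{j+4}$. It is
the sum of two planes $\cU_l^+$ and $\cU_l^-$, spanned by the real and imaginary
parts of
$$\sum_je^{\pi ij/4}A_j\qquad\mbox{and}\qquad\sum_je^{3\pi ij/4}A_j,$$
respectively. By \eqref{gram}, the first plane is positive and the second is
negative. In particular, $b_+(M)\geq2$.

\begin{lem}\label{split}
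There is a decomposition
$H_2(N,\RR)=\cU_1^-\oplus\cU_2^-\oplus{\mathcal V}$ which is orthogonal for
every $\mathcal G$-invariant symmetric bilinear form.
\end{lem}
\begin{proof}
The group $G=\sW/\Gamma$ permutes the $A_j$ through $h_l$, and changes their
orientations by the character $\prod_{f\in I_l}\varsigma_f$ for odd $j$, and by
$\prod_{f\in I_l'}\varsigma_f$ for even $j$. Let $V$ be the irreducible
$2$-dimensional representation of $D$, pulled back by $h_l$. It is unchanged by
tensoring with $\varsigma_e$ or $\varsigma_l$. Hence $\cU_l\cong E\oplus E'$,
where
$$E=V\otimes\prod_{f\in I_l-e}\varsigma_f,\qquad
E'=V\otimes\prod_{f\in I_l'-e_l}\varsigma_f .$$

We claim that each of these occurs just once in $H_2(N,\RR)$. The multiplicity
of $E$ is the dimension of the second cohomology of the complex of
$G$-invariant $E$-valued cochains on $N$. Such a cochain assigns to each face of
$P$ a vector fixed by the reflections in the facets containing that face. This
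vector vanishes on the facets in $I_l-e$, and lies in two different lines on the
disjoint facets $F_e$ and $F_{e_l}$. Splitting $E$ as the sum of these lines, we
see that the multiplicity is
$$\dim H^2\Big(P,\bigcup_{f\in I_l}F_f\Big)+
\dim H^2\Big(P,F_{e_l}\cup\bigcup_{f\in I_l-e}F_f\Big).$$
The first union is homotopy equivalent to a circle. The second is contractible,
because $e_l$ shares a vertex with each edge of $I_l-e$, so that its nerve is a
cone. The multiplicity is thus $1$. The same argument applies to $E'$, since $e$
shares a vertex with each edge of $I_l'-e_l$.

Now $E'$ is the tensor product of $E$ with the orientation character. By
Frobenius reciprocity, $\cU_l$ is therefore a sum of isotypic components for the
orientation-preserving subgroup $G\cap\mathcal G$. The components for $l=1$ and
$l=2$ are different, since $(r_er_{e_1})^2$ acts as $-1$ on $\cU_1$ and as $1$
on $\cU_2$. So $\cU_1$, $\cU_2$, and the sum of the remaining components are
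mutually orthogonal for every invariant form.

Finally, the $4$-cycle $\pi_l=(\mathsf p,\ l+1,\ \mathsf q,\ l+2)\in S_5$
interchanges $e$ with $e_l$, and $I_l$ with $I_l'$. The element
$\gamma=r_e\pi_l$ belongs to $\mathcal G$, and rotates the octagon by one step.
Each $A_j$ is the signed sum, over the tiles above the edge $j$, of a generator
of $H_2(P,\bigcup_{f\in I}F_f;\ZZ)\cong\ZZ$, where $I=I_l$ or $I_l'$. Hence
$\gamma$ shifts the $A_j$ by one step, up to sign, and \eqref{gram} forces the
sign to be independent of $j$. The planes $\cU_l^\pm$ are thus the eigenspaces
of $\gamma+\gamma^{-1}$ on $\cU_l$, with the distinct eigenvalues $\sqrt2$ and
$-\sqrt2$ in some order. As $\gamma+\gamma^{-1}$ is self-adjoint for every
invariant form, they are orthogonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $M$ be as in Proposition \ref{closed}. It is spin, and hence minimal, so
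Theorem \ref{C} gives $\beta^2(M)=\sn$.

Write $k=k_1+k_2+k'$ as in Lemma \ref{split}. The plane $\cU_l^-$ has the
orthogonal basis
$$B=\sum_j\cos\frac{3\pi j}{4}\,A_j,\qquad B'=\sum_j\sin\frac{3\pi j}{4}\,A_j .$$
By \eqref{gram} and Lemma \ref{values},
$$B^2=-4\sqrt2\,\sn,\qquad k\cdot B=\Big(1-\frac1{\sqrt2}\Big)\sn,\qquad k\cdot B'=0 .$$
Consequently,
$$k_l^2=\frac{(k\cdot B)^2}{B^2}=-\frac{3\sqrt2-4}{16}\,\sn\qquad(l=1,2).$$

Let $\bH\subset H^2(M,\RR)$ be any maximal positive subspace. Pull $q_\bH$ back
to $H_2(N,\RR)$, and let $q$ be its average over $\mathcal G$. Then $q$ is
invariant and non-negative, and $q(x)\geq x^2$ by \eqref{major}. For each
$\gamma\in\mathcal G$, the image of $\gamma k$ in $M$ is a monopole class, since
$K$ is one and $\gamma$ extends over $M$. Lemma \ref{split} therefore gives
$$\max_{\ba\in\fC}q_\bH(\ba)\ \geq\ q(k)\ \geq\ q(k')\ \geq\ (k')^2
=k^2-k_1^2-k_2^2=\frac{4+3\sqrt2}{8}\,\sn .$$
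Taking the infimum over $\bH$ completes the proof.
\end{proof}

\section{Concluding Remarks}

On the manifolds of Theorem \ref{B}, every metric satisfies
$$\int_M(s-\sqrt6|W_+|)^2d\mu\ \geq\ 9\pi^2(4+3\sqrt2)\,c_1^2(M),$$
whereas the convex hull of all the monopole classes yields only
$72\pi^2c_1^2(M)$. The scalar curvature estimate improves by the same factor,
which is slightly more than $1.03$.

The mechanism is arithmetic. The symmetry $\gamma$ acts on $\cU_l$ with minimal
polynomial $x^4+1$, which is irreducible over $\mathbb Q$, and the positive and
negative planes in $\cU_l$ are Galois conjugate. A rational class therefore
cannot have a component in one without having a component in the other. The role
of Proposition \ref{form} is to supply a monopole class whose projection to
$\cU_l$ is non-zero.

We have not determined $\alpha^2$ exactly for these examples, nor shown that
\eqref{one} and \eqref{two} are sharp for them. It also remains open whether
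$\alpha^2$ can exceed $\beta^2$ on a simply connected manifold, and whether the
ratio $\alpha^2/\beta^2$ can be arbitrarily large.

\end{document}
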